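\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HL}{\mathrm{HL}}
\newcommand{\SDHL}{\mathrm{SDHL}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\re}{\mathbin{\restriction}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Lauchli}{L\"auchli}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ot}{ot}

\title{The Halpern-L\"auchli Hierarchy at a Measurable Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that at a measurable cardinal, the Halpern-\Lauchli\ Theorem becomes strictly stronger with each additional tree. Starting from one measurable cardinal, we construct for every $d\ge1$ a model of GCH with a measurable $\kappa$ at which the theorem holds for $d$ trees and fewer than $\kappa$ colors, but fails for $d+1$ trees and countably many colors. This answers a question of Dobrinen and Hathaway. The proof rests on matching upper and lower bounds: in a cofinality preserving extension of $L$ satisfying GCH, the theorem for $d$ trees holds at an inaccessible $\kappa$ exactly when $\kappa$ is $(2^{d-1}-1)$-Mahlo.
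\end{abstract}

\maketitle

\section{Introduction}

The partition theorem of Halpern and \Lauchli\ \cite{HL} concerns colorings of the level product of finitely many trees of height $\omega$, and it holds however many trees there are. Harrington later proved it by means of Cohen forcing. Shelah \cite{Sh} carried Harrington's method over to a cardinal $\kappa$ which stays measurable when many Cohen subsets are added to it, and D\v zamonja, Larson and Mitchell \cite{DLM} applied a variant of Shelah's theorem to $\kappa$-dense linear orders.

Dobrinen and Hathaway \cite{DH} introduced the statement $\HL(d,\sigma,\kappa)$, the Halpern-\Lauchli\ Theorem for $d$ trees of height $\kappa$ and $\sigma$ colors. Their main theorem is that if GCH holds and $\kappa$ is $\kappa+d$-strong, then in some forcing extension $\kappa$ is measurable and $\HL(d,\sigma,\kappa)$ holds for all $\sigma<\kappa$. They conjectured that this hypothesis is optimal for $d\geq 2$. Zhang \cite{Z} established a tail cone version, showed that it yields the ordinary version for one more tree, and showed that $\HL(d,\sigma,\kappa)$ does not imply that $\kappa$ is weakly compact. Preservation under forcing and reflection were studied in \cite{DH2}. The case of one tree is a theorem of ZFC at weakly compact cardinals \cite{Z}, and by work of Dobrinen and Shelah \cite{DS}, at all inaccessible cardinals.

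In all of these consistency proofs, the hypotheses grow with the number of trees. The first question below, from Section 5 of \cite{DH}, asks whether the conclusions really grow as well. The second refines questions from Section 1 of \cite{DH} and Section 7 of \cite{DH2}.

\begin{question}\label{q1}
Given $d\ge1$, can a measurable cardinal $\kappa$ satisfy $\HL(d,\sigma,\kappa)$ for every $\sigma<\kappa$ while $\HL(d+1,\sigma,\kappa)$ fails for some $\sigma<\kappa$?
\end{question}

\begin{question}\label{q2}
Under GCH, how large must an uncountable $\kappa$ be, as a function of $d$, for $\HL(d,\sigma,\kappa)$ to hold?
\end{question}

Theorem \ref{thm.main} answers Question \ref{q1} positively for every $d$. It obtains the conclusion of the main theorem of \cite{DH} together with GCH and the failure of $\HL(d+1,\omega,\kappa)$. The only large cardinal needed is the measurable itself, so the levels of the hierarchy are distinct but do not have the consistency strengths conjectured in \cite{DH}. Theorem \ref{thm.exact} gives an exact answer to Question \ref{q2} in a cofinality preserving extension of $L$. There, for every inaccessible $\kappa$,
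\[
(\forall\sigma<\kappa)\,\HL(d,\sigma,\kappa)\iff\HL(d,\omega,\kappa)\iff\kappa\text{ is }(2^{d-1}-1)\text{-Mahlo}.
\]
Thus two, three and four trees require a Mahlo, a $3$-Mahlo and a $7$-Mahlo cardinal. Some growth is unavoidable: by Theorem \ref{thm.GCH}, in any model of GCH, $\HL(d,\omega,\kappa)$ implies that $\kappa$ is $(d-1)$-Mahlo.

Section \ref{sec.2} collects the background. The upper bound is proved in Section \ref{sec.3} and the lower bounds in Section \ref{sec.4}. They are combined in Section \ref{sec.5}, and Section \ref{sec.6} states what remains open.

Several ideas come from earlier work. The use of generic branches is Harrington's. The induction in Section \ref{sec.3} is a ramification in the style of Erd\H os and Rado, and is related to Zhang's passage from $d$ to $d+1$ trees. The passage from a stationary set of smaller cardinals to $\kappa$ is from \cite{DH2}. Lambie-Hanson and Zucker \cite{LZ} studied colorings of branches of trees of height $\omega$ in Cohen extensions, and proved that the corresponding principles force the continuum to grow with the dimension. Our lower bounds play a similar role, with Mahlo degrees in place of alephs; for Mahlo degrees in partition calculus, see Schmerl \cite{Sc}. Section \ref{sec.4} also draws on the use of condensation against infinite free sets (compare \cite{Ko}), and on the function $\ot(C_b\cap a)$ from Todorcevic's walks \cite{T}.

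\section{Trees, Mahlo degrees and the ground models}\label{sec.2}

Throughout, $\kappa$ is strongly inaccessible and $d$ is a positive integer. A \emph{regular $\kappa$-tree} is a nonempty $T\subseteq{}^{<\kappa}\kappa$ which is closed under initial segments and under unions of chains of length less than $\kappa$, whose levels $T(\beta)$ have size less than $\kappa$, and in which every node has at least two immediate successors. We write $T\re\beta$ for the set of nodes of length less than $\beta$ and $[T]$ for the set of cofinal branches. For tuples, $\sqsubseteq$ is meant coordinatewise. The level product $\bigotimes_{i<d}T_i=\bigcup_\beta\prod_{i<d}T_i(\beta)$ is again isomorphic to a regular tree.

A \emph{strong subtree} of $T$, witnessed by an unbounded $A\subseteq\kappa$, is a nonempty subtree, closed under unions of chains of length less than $\kappa$, in which nodes with length in $A$ keep all their immediate successors and other nodes keep exactly one. We ask every node of $T$ to split so that strong subtrees are automatically perfect. Our positive results pass to trees which are merely perfect by taking the level product with ${}^{<\kappa}2$.

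\begin{definition}[\cite{DH}]
$\HL(d,\sigma,\kappa)$ states that for all regular $\kappa$-trees $T_i$ ($i<d$) and every $c:\bigotimes_{i<d}T_i\to\sigma$, there are strong subtrees $T_i'\subseteq T_i$, witnessed by a common $A$, such that $c$ is constant on $\bigcup_{\beta\in A}\prod_{i<d}T'_i(\beta)$.

$\SDHL(d,\sigma,\kappa)$ states that for all such $T_i$ and $c$ there are $\xi<\beta<\kappa$, nodes $t_i\in T_i(\xi)$ and sets $X_i\subseteq T_i(\beta)$ such that each immediate successor of $t_i$ has an extension in $X_i$, and $c$ is constant on $\prod_{i<d}X_i$.
\end{definition}

\begin{fact}[{\cite[Section 3]{DH}}]\label{fact.SDHL}
For $\kappa$ inaccessible and $\sigma<\kappa$, $\SDHL(d,\sigma,\kappa)$ implies $\HL(d,\sigma,\kappa)$.
\end{fact}

A cardinal is \emph{$0$-Mahlo} if it is inaccessible, and \emph{$(n+1)$-Mahlo} if it is inaccessible and the $n$-Mahlo cardinals below it form a stationary set. The \emph{rank} $\rk(\alpha)$ of an ordinal is the least $n$ such that $\alpha$ is not $n$-Mahlo, or $\omega$ if there is none. So if $0<\rk(\alpha)<\omega$, then $\alpha$ has a club subset consisting of ordinals of smaller rank.

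Our ground model $W$ will be either $L$, with $\kappa$ any inaccessible, or $L[U]$, with $U$ the normal measure on $\kappa$. Both satisfy GCH and $\square_\alpha$ for all infinite cardinals $\alpha$ (see \cite{J,Si,SZ}). Recall that $\square_\alpha$ provides, for limit $b<\alpha^+$, clubs $C_b\subseteq b$ of order type at most $\alpha$ such that $C_b\cap\delta=C_\delta$ whenever $\delta$ is a limit point of $C_b$. Fix a regular $\theta$ much larger than $\kappa$. Let $W_\theta$ be $L_\theta$ or $L_\theta[U]$, with constants for $\kappa$ and $U$, and with its canonical well-ordering.

\begin{fact}\label{fact.cond}
Let $\delta<\kappa$. Let $M_0,M_1\prec W_\theta$ lie in $W$ or in a generic extension of $W$, and suppose that each $M_i$ includes $\delta$ and meets $[\delta,\kappa)$. Let $N_i$ be the transitive collapse of $M_i$, so that
\[
\mathcal P(\delta)\cap N_i=\{A\cap\delta: A\in M_i\cap\mathcal P(\kappa)\}.
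\]
Then one of $\mathcal P(\delta)\cap N_0$ and $\mathcal P(\delta)\cap N_1$, in its canonical well-ordering, is an initial segment of the other.
\end{fact}

For $L$ this is G\"odel's condensation lemma. For $L[U]$ it is the comparison in Silver's proof of GCH \cite{Si} (see \cite[Section 20]{K}): both $N_i$ iterate, with critical points above $\delta$, to initial segments of a single model $L[F]$.

\begin{lemma}\label{lem.clubs}
In $W$, one can assign clubs $E'_b\subseteq E_b\subseteq b$ to all $b<\kappa$ with $0<\rk(b)<\omega$ so that:
\begin{enumerate}
\item every member of $E_b$ has rank less than $\rk(b)$;
\item if $\rk(b_0)=\rk(b_1)$ and $\delta\in E'_{b_0}\cap E'_{b_1}$, then $E_{b_0}\cap\delta=E_{b_1}\cap\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_b$ be the least club satisfying (1). Let $E_b'$ be the set of $\delta<b$ such that the Skolem hull of $\delta\cup\{b\}$ in $W_\theta$ meets $b$ exactly in $\delta$. This is a club contained in $E_b$. For $\delta\in E_b'$, the collapse of the hull computes ranks below $\delta$ correctly, and in it $E_b\cap\delta$ is the least club in $\delta$ of ordinals of rank less than $\rk(b)$. Now (2) follows from Fact \ref{fact.cond}.
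\end{proof}

We shall force over $W$ with Easton support iterations $\bP$ which use $\Add(\beta,\beta^+)$ at certain inaccessible $\beta$ and are trivial at all other stages. The following properties are standard (see \cite{C}). Cofinalities and GCH are preserved. If $\alpha$ is Mahlo, then $\bP_\alpha\subseteq V_\alpha$ has the $\alpha$-c.c., and the rest of the iteration is ${<}\alpha$-closed. The stages after an inaccessible $\alpha$ add no sequences of length $\alpha^+$. In particular, stationary subsets of Mahlo cardinals are preserved, and so by induction all ranks are preserved. Hence the square sequences and the clubs of Lemma \ref{lem.clubs} keep their properties in the extension.

\section{The Halpern-L\"auchli Theorem at a $(2^{d-1}-1)$-Mahlo cardinal}\label{sec.3}

We first isolate a one-dimensional property of Cohen extensions. We then use it repeatedly, giving up one Mahlo degree each time.

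A \emph{labelling} of $T^n$ is a partial function $\psi$ on $T^n$ such that $\psi(\vec t\,')=\psi(\vec t\,)$ whenever $\vec t$ is in its domain and $\vec t\sqsubseteq\vec t\,'$. It is \emph{dense} if every tuple has an extension in its domain. We adopt the following convention: \emph{an equation whose right side is a value of a labelling is asserted only when that value is defined.}

\begin{definition}
For $\beta$ inaccessible, $(*)_\beta$ is the following statement. Let $T$ be a regular $\beta$-tree and let $f_\iota:[T]^{n_\iota+1}\to V_\beta$ for $\iota<\beta$, where $n_\iota<\omega$. Then there are a set $D\subseteq[T]$ and dense labellings $\chi_{\iota,\vec z}$ of $T$, for $\iota<\beta$ and $\vec z\in D^{n_\iota}$, with this property: for every $t\in T$ and every set $Y$ of fewer than $\beta$ pairs $(\iota,\vec z)$, some $x\in D$ extends $t$ and satisfies
\[
f_\iota(\vec z,x)=\chi_{\iota,\vec z}(t)\qquad\text{for all }(\iota,\vec z)\in Y.
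\]
\end{definition}

\begin{lemma}\label{lem.star}
If $\beta$ is inaccessible, then $\Add(\beta,\beta^+)$ forces $(*)_\beta$.
\end{lemma}

\begin{proof}
A given $T$ is added by $\beta$ many coordinates, so we may assume that it lies in the ground model. As a forcing, $T$ is equivalent to $\Add(\beta,1)$. We may therefore work with the product $\bQ$ of $\beta^+$ copies of $T$ with supports of size less than $\beta$. Let $G$ be generic. In the ground model, take an elementary submodel $N$ of a large $H(\lambda)$ which has size $\beta$, is closed under sequences of length less than $\beta$, and contains $\bQ$ and a sequence of names $\dot f_\iota$. Choose $\delta\in\beta^+\setminus N$, and let $\dot x$ name the generic branch at coordinate $\delta$.

Let $D$ be the set of interpretations of names in $N$ for branches of $T$, and fix such a name $\dot z$ for each $z\in D$. Set $\chi_{\iota,\vec z}(t)=v$ if there is $p\in G$, with $\delta$ outside its support, such that $p\cup\{(\delta,t)\}$ forces $\dot f_\iota(\dot{\vec z},\dot x)=v$. This is a labelling, and it is dense by genericity.

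Given $t$ and $Y$, one $p\in G$ witnesses all the values $v_{\iota,\vec z}=\chi_{\iota,\vec z}(t)$ which are defined for $(\iota,\vec z)\in Y$. So $p\cup\{(\delta,t)\}$ forces the statement $\Phi$ that some branch $y\sqsupseteq t$ satisfies $\dot f_\iota(\dot{\vec z},y)=v_{\iota,\vec z}$ for all these pairs. By the closure of $\bQ$ and $N$, the parameters of $\Phi$ belong to $N$. By the $\beta^+$-c.c., some $q\in G\cap N$ decides $\Phi$. Since $\delta$ is outside its support, $q$ is compatible with $p\cup\{(\delta,t)\}$, so $q$ forces $\Phi$. By elementarity $N$ contains a name for a witness, and its interpretation is the required member of $D$.
\end{proof}

Call $\kappa$ \emph{prepared} if GCH holds and $(*)_\beta$ holds for all inaccessible $\beta$ in some club subset of $\kappa$. Every inaccessible limit point of that club is prepared as well.

The induction requires a statement with many colorings, and with $k$ extra coordinates in which only one node is chosen. A \emph{list} is a sequence $\langle t_j:j<\mu\rangle$ of nodes with $\mu<\kappa$, repetitions allowed. For an increasing tuple $\vec\jmath$ from $\mu$, let $t_{\vec\jmath}$ be the corresponding tuple of nodes.

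\begin{definition}
A \emph{$(k,d)$-problem} on $\kappa$ consists of a regular $\kappa$-tree $T$, a well-ordering $<_\beta$ of each $T(\beta)$ of the least possible order type, a set $Z\subseteq V_\kappa$, and colorings $c_\zeta:\bigotimes_{i<k+d}T\to\sigma_\zeta$ for $\zeta\in Z$, where $\sigma_\zeta<\kappa$.

A family $\langle\psi_\zeta:\zeta\in Z\rangle$ of labellings of $T^{k+d}$ is \emph{realizable} if for all $\gamma<\kappa$, all $u\in T^k$ and all lists $\langle t_j:j<\mu\rangle$, there are $\beta\in(\gamma,\kappa)$, a tuple $u'\sqsupseteq u$ in $T(\beta)^k$, and nodes $y_j\sqsupseteq t_j$ in $T(\beta)$ such that
\[
c_\zeta(u',y_{\vec\jmath})=\psi_\zeta(u,t_{\vec\jmath})\qquad\text{for all }\zeta\in Z\cap V_\gamma\text{ and }\vec\jmath\in[\mu]^d.
\]
If $d\ge2$, we also require $\langle y_j:j<\mu\rangle$ to be $<_\beta$-increasing.

A \emph{solution} is a realizable family of dense labellings. When $|Z|=1$, a \emph{weak solution} is a nonempty realizable labelling.
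\end{definition}

For all inaccessible $\delta$ in a club, $T\re\delta$ is a regular $\delta$-tree and $\sigma_\zeta<\delta$ for $\zeta\in Z\cap V_\delta$. The problem then has a \emph{restriction to $\delta$}, with index set $Z\cap V_\delta$.

\begin{lemma}\label{lem.weak}
Every $(k,1)$-problem with a single coloring $c$ into $\sigma$ has a weak solution.
\end{lemma}

\begin{proof}
Suppose not. Then for all $u\in T^k$, $t\in T$ and $v<\sigma$, the labelling with value $v$ on the extensions of $(u,t)$ is not realizable. So there are $u'\sqsupseteq u$ and $\xi>\lh(t)$ such that for every $\beta>\xi$ and every $\bar u\sqsupseteq u'$ in $T(\beta)^k$, some $t'\in T(\xi)$ above $t$ has no extension $y\in T(\beta)$ with $c(\bar u,y)=v$. This remains true if $u'$ is extended or $\xi$ is increased.

Construct continuous increasing sequences $\langle u_v:v\le\sigma\rangle$ and $\langle\xi_v:v\le\sigma\rangle$ so that $u_{v+1}$ and $\xi_{v+1}$ work in this way for the color $v$ and all $t\in T(\xi_v)$. Fix $\beta>\xi_\sigma$ and $\bar u\sqsupseteq u_\sigma$ in $T(\beta)^k$. We can now choose a chain of nodes $t_v\in T(\xi_v)$ such that no $y\in T(\beta)$ above $t_{v+1}$ has $c(\bar u,y)=v$. An extension of $t_\sigma$ to level $\beta$ then has no color.
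\end{proof}

To solve a problem, we fix the members of a list one at a time. The next definition describes the information to be kept along the way.

\begin{definition}
Let $1\le m\le d$. A \emph{system of depth $m$} for a $(k,d)$-problem consists of labellings $\varphi_{\zeta,\vec s}$ of $T^{k+d-l}$ with values in $\sigma_\zeta$, for $\zeta\in Z$, $d-m\le l<d$ and $\vec s\in T^l$, satisfying the following.
\begin{enumerate}
\item[(S1)] For all $\gamma<\kappa$ and $u\in T^k$, there are $\beta\in(\gamma,\kappa)$, a tuple $u'\sqsupseteq u$ in $T(\beta)^k$, and nodes $x_s\sqsupseteq s$ in $T(\beta)$ for $s\in T\re\gamma$, such that $x_r<_\beta x_s$ whenever $\lh(r)<\lh(s)$, and
\[
c_\zeta(u',x_{s_0},\dots,x_{s_{d-1}})=\varphi_{\zeta,(s_0,\dots,s_{d-2})}(u,s_{d-1})
\]
whenever $\lh(s_0)<\dots<\lh(s_{d-1})<\gamma$ and $\zeta\in Z\cap V_{\lh(s_0)}$.
\item[(S2)] For all $\gamma<\kappa$, $u\in T^k$, $t\in T$ and lists $\langle t_j:j<\mu\rangle$, there are $u'\sqsupseteq u$, nodes $t_j'\sqsupseteq t_j$, and $s\sqsupseteq t$ with $\lh(s)>\gamma$, such that
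\[
\varphi_{\zeta,\vec s{}^\frown s}(u',t'_{\vec\jmath})=\varphi_{\zeta,\vec s}(u,t,t_{\vec\jmath})
\]
whenever $\zeta\in Z\cap V_\gamma$, $d-m\le l\le d-2$, $\vec s\in(T\re\gamma)^l$ and $\vec\jmath\in[\mu]^{d-l-1}$.
\end{enumerate}
The system is \emph{dense} if all its labellings are dense. Note that (S2) is trivial when $m=1$.
\end{definition}

\begin{lemma}\label{lem.top}
In a system of depth $d$, the family $\langle\varphi_{\zeta,\emptyset}:\zeta\in Z\rangle$ is realizable.
\end{lemma}

\begin{proof}
Let $\gamma$, $u$ and $\langle t_j:j<\mu\rangle$ be given. Run through the $i<\mu$ in order. At step $i$, apply (S2) to the current extensions of $u$, of $t_i$ and of $\langle t_j:i<j<\mu\rangle$, with a bound that exceeds $\gamma$ and the lengths of all $s_{i'}$ for $i'<i$. This produces a node $s_i\sqsupseteq t_i$ and new current extensions. Take unions at limit steps, and let $u^*$ be the final extension of $u$.

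Suppose that $\zeta\in Z\cap V_\gamma$, $j_0<\dots<j_{d-1}$ and $\varphi_{\zeta,\emptyset}(u,t_{\vec\jmath})=v$. By induction on $l<d$, at the start of step $j_l$ the labelling $\varphi_{\zeta,(s_{j_0},\dots,s_{j_{l-1}})}$ has value $v$ at the current extension of $(u,t_{j_l},\dots,t_{j_{d-1}})$. Hence $\varphi_{\zeta,(s_{j_0},\dots,s_{j_{d-2}})}(u^*,s_{j_{d-1}})=v$. Apply (S1) to $u^*$ and a bound above all $\lh(s_j)$, and let $y_j=x_{s_j}$.
\end{proof}

\begin{lemma}\label{lem.base}
Let $\kappa$ be prepared and let a $(k,d)$-problem on $\kappa$ be given. For all inaccessible $\delta$ in a club, the restriction to $\delta$ has a dense system of depth $1$.
\end{lemma}

\begin{proof}
Consider an inaccessible $\delta$ such that $(*)_\delta$ holds, the restriction is defined, and $V_\delta\prec V_\kappa$ with predicates for the problem. Put $S=T\re\delta$, so that $[S]=T(\delta)$. By GCH, $<_\delta$ has order type $\delta^+$. So there is $e:[S]^2\to\delta$ such that $e(z,x)=0$ exactly when $z<_\delta x$, and $e(z,\cdot)$ is injective on $\{x:x\le_\delta z\}$.

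Fix $u'\in[S]^k$ for the moment. Apply $(*)_\delta$ to $e$ and the functions $c_\zeta(u',\cdot)$ for $\zeta\in Z\cap V_\delta$. We get $D$ and dense labellings $\chi_{e,z}$ and $\chi_{\zeta,\vec z}$. Each $\chi_{e,z}$ takes only the value $0$. Indeed, a nonzero value of $e(z,\cdot)$ is taken on at most one branch, and any node has an extension off that branch. So, by recursion on length, we can choose $x_s\in D$ extending $s$ for each $s\in S$, such that $x_r<_\delta x_s$ for all shorter $r$, and
\[
c_\zeta(u',x_{\vec r},x_s)=\chi_{\zeta,x_{\vec r}}(s)
\]
for all $\zeta\in Z\cap V_{\lh(s)}$ and all $(d-1)$-tuples $\vec r$ of shorter nodes. Put $\varphi^{u'}_{\zeta,\vec r}=\chi_{\zeta,x_{\vec r}}$ for all $\zeta\in Z\cap V_\delta$ and $\vec r\in S^{d-1}$.

If $k=0$, let $\varphi_{\zeta,\vec r}$ be these labellings. Otherwise, for each $\zeta$, $\vec r$ and $s\in S$, define a function on $[S]^k$ by sending $u'$ to a pair $(s',v)$ with $s'\sqsupseteq s$ and $\varphi^{u'}_{\zeta,\vec r}(s')=v$. Apply $(*)_\delta$ to these functions on the level product of $k$ copies of $S$. The resulting labellings extend upward to dense labellings $h_{\zeta,\vec r,s}$ of $S^k$. Define
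\[
\varphi_{\zeta,\vec r}(u,t)=v\iff h_{\zeta,\vec r,s}(u)=(s',v)\text{ for some }s\sqsubseteq s'\sqsubseteq t.
\]
Given $u\in S^k$ and $\gamma<\delta$, there is $u'\sqsupseteq u$ in $[S]^k$ which realizes all the values $h_{\zeta,\vec r,s}(u)$ with $\zeta\in V_\gamma$ and $\vec r,s$ from $T\re\gamma$. For such $\zeta$ and $\vec r$, and for $t\in T\re\gamma$, the relation $\varphi_{\zeta,\vec r}(u,t)=v$ implies $\varphi^{u'}_{\zeta,\vec r}(t)=v$. It follows that $\varphi_{\zeta,\vec r}$ is single-valued, and it is clearly a dense labelling.

In either case, each instance of (S1) with $u\in S^k$ and $\gamma<\delta$ has a witness on level $\beta=\delta$. The values of the labellings which occur in that instance form an element of $V_\delta$. By elementarity, there is also a witness on some level $\beta<\delta$.
\end{proof}

\begin{lemma}\label{lem.step}
Suppose that a $(k,d)$-problem on $\kappa$ has a dense system of depth $m<d$. Then there is a \emph{derived} $(k+1,m)$-problem on $\kappa$, with index set $Z\times T^{d-m-1}$, such that adjoining any realizable family for it to the system gives a system of depth $m+1$. For all inaccessible $\delta$ in a club, the same holds for the restrictions to $\delta$ of the system and of the two problems.
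\end{lemma}

\begin{proof}
Let $\beta<\kappa$, $\bar u\in T(\beta)^k$ and $x\in T(\beta)$. Apply (S2) with bound $\beta$ to $\bar u$, $x$ and the list of all of $T(\beta)$ in $<_\beta$-increasing order. We obtain $\bar u^*\sqsupseteq\bar u$, a node $s\sqsupseteq x$, and nodes $y^*\sqsupseteq y$ for $y\in T(\beta)$, all depending on $(\bar u,x)$. By density, we may extend $\bar u^*$ and the $y^*$ further so that
\[
g_{\zeta,\vec s}(\bar u,x,\vec y):=\varphi_{\zeta,\vec s{}^\frown s}(\bar u^*,\vec y^{\,*})
\]
is defined for all $\zeta\in Z\cap V_\beta$, all $\vec s\in(T\re\beta)^{d-m-1}$ and all $<_\beta$-increasing $\vec y\in T(\beta)^m$. Let $g_{\zeta,\vec s}$ be $0$ in the remaining cases. These colorings form the derived problem.

Let $\langle\varphi_{\zeta,\vec s}:\zeta\in Z,\ \vec s\in T^{d-m-1}\rangle$ be realizable for it. Only (S2) needs checking. Given $\gamma$, $u$, $t$ and $\langle t_j:j<\mu\rangle$, realizability gives $\beta>\gamma$, and extensions $\bar u\sqsupseteq u$, $x\sqsupseteq t$ and $y_j\sqsupseteq t_j$ on level $\beta$, such that
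\[
g_{\zeta,\vec s}(\bar u,x,y_{\vec\jmath})=\varphi_{\zeta,\vec s}(u,t,t_{\vec\jmath})
\]
for all $\zeta\in Z\cap V_\gamma$, $\vec s\in(T\re\gamma)^{d-m-1}$ and $\vec\jmath\in[\mu]^m$. If $m\ge2$, the $y_j$ are $<_\beta$-increasing. Take the $\bar u^*$, $s$ and $y_j^*$ attached to $(\bar u,x)$. They satisfy the equations of (S2) for $l=d-m-1$ by the definition of $g$. Equations with $l\ge d-m$ occur only when $m\ge2$. For these, $y_{\vec\jmath}$ is increasing in the list to which (S2) was applied. So whenever $\varphi_{\zeta,\vec s}(u,t,t_{\vec\jmath})$ is defined,
\[
\varphi_{\zeta,\vec s{}^\frown s}(\bar u^*,y^*_{\vec\jmath})=\varphi_{\zeta,\vec s}(\bar u,x,y_{\vec\jmath})=\varphi_{\zeta,\vec s}(u,t,t_{\vec\jmath}).
\]

For the last assertion, take $\delta$ with $V_\delta\prec V_\kappa$, using predicates for the problem, the system and the choices made above.
\end{proof}

\begin{lemma}\label{lem.count}
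Let $\kappa$ be prepared, let $E\subseteq\kappa$ be club, and let a $(k,d)$-problem on $\kappa$ be given.
\begin{enumerate}
\item[(a)] If $\kappa$ is $(n+2^{d-1})$-Mahlo, then the restriction to some $n$-Mahlo $\delta\in E$ has a solution.
\item[(b)] If $\kappa$ is $(2^{d-1}-1)$-Mahlo and $|Z|=1$, then the restriction to some inaccessible $\delta\in E\cup\{\kappa\}$ has a weak solution.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, for all $k$, $n$ and $\kappa$ at once. Part (b) for $d=1$ is Lemma \ref{lem.weak}. In the other cases, let $p=n+2^{d-1}$ for (a) and $p=2^{d-1}-1$ for (b). We choose prepared limit points $\delta_1>\delta_2>\cdots$ of $E$ such that $\delta_m$ is $(p-2^{m-1})$-Mahlo and the restriction to $\delta_m$ has a dense system of depth $m$.

Lemma \ref{lem.base} provides $\delta_1$. Suppose $\delta_m$ is given, with $m<d$ and $p\ge2^m$. Apply (a) to the derived $(k+1,m)$-problem on $\delta_m$, using a club on which Lemma \ref{lem.step} applies and whose inaccessible members are prepared limit points of $E$. This gives a $(p-2^m)$-Mahlo cardinal $\delta_{m+1}$ at which the derived problem has a solution, and hence a dense system of depth $m+1$.

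In case (a) we reach an $n$-Mahlo $\delta_d$, and Lemma \ref{lem.top} gives a solution there. In case (b) we reach $\delta_{d-1}$, which is $(2^{d-2}-1)$-Mahlo. The derived $(k+1,d-1)$-problem on $\delta_{d-1}$ has a single coloring. By (b) for $d-1$, it has a weak solution at some $\delta\le\delta_{d-1}$ in $E$ to which Lemma \ref{lem.step} applies. By Lemmas \ref{lem.step} and \ref{lem.top}, the same labelling is a weak solution of the original problem restricted to $\delta$.
\end{proof}

\begin{theorem}\label{thm.upper}
Suppose that $\kappa$, or else every member of some stationary subset of $\kappa$, is prepared and $(2^{d-1}-1)$-Mahlo. Then $\HL(d,\sigma,\kappa)$ holds for all $\sigma<\kappa$.
\end{theorem}

\begin{proof}
Let $c:\bigotimes_{i<d}T_i\to\sigma$. Put $T=\bigotimes_{i<d}T_i$, with projections $\pi_i$, and consider the $(0,d)$-problem on $T$ with the single coloring $c(\pi_0y_0,\dots,\pi_{d-1}y_{d-1})$. By Lemma \ref{lem.count}(b), some restriction of it has a weak solution $\psi$. Choose $(t_0,\dots,t_{d-1})$ in the domain of $\psi$ with all $t_i$ of the same length. List the immediate successors of $t_0$, then those of $t_1$, and so on, and realize this list. Let $X_i$ be the image under $\pi_i$ of the $i$-th block of the realization. Then the nodes $\pi_it_i$ and the sets $X_i$ witness $\SDHL(d,\sigma,\kappa)$ for $c$. Apply Fact \ref{fact.SDHL}.
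\end{proof}

\section{Failure of the Halpern-L\"auchli Theorem}\label{sec.4}

In this section we assume GCH and $d\ge2$. Fix a club $\Gamma\subseteq\kappa$ of fixed points of the $\beth$ function. For $\eta<\kappa$, let $\nu_\eta$ be the least member of $\Gamma$ above $\eta$, and let $\lambda_\eta=\beth_\omega(\nu_\eta)$. We use $d$ copies of the regular tree
\[
T=\{t\in{}^{<\kappa}\kappa: t(\eta)<\lambda_\eta\text{ for all }\eta<\lh(t)\}.
\]
If $\alpha$ is a limit point of $\Gamma$, then $T(\alpha)\subseteq{}^\alpha\alpha$, so $|T(\alpha)|\le\alpha^+$. Let $\mathfrak A$ be an expansion of $(H(\theta),\in)$ in a countable language, with a well-ordering and with constants for $\kappa$, $\Gamma$ and $T$. Skolem hulls are taken in $\mathfrak A$.

\begin{definition}
A tuple $K=(x_0,\dots,x_{d-1})\in T(\gamma)^d$ is \emph{free at} $\nu$ if there are $\eta<\gamma$ with $\nu_\eta=\nu$, and an \emph{array} $\langle x_i^m:i<d,\ m<\omega\rangle$ in $T(\gamma)$, such that:
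\begin{enumerate}
\item $x_i^0=x_i$, and for each $i$ the values $x_i^m(\eta)$ for $m<\omega$ are distinct;
\item the type in $\mathfrak A$, with parameters from $\nu$, of $\langle x_i^{m_i},x_i^{m_i'}:i<d\rangle$ is the same for all choices of $m_i<m_i'$ ($i<d$).
\end{enumerate}
Let $F(K)$ be the set of $\nu$ at which $K$ is free.
\end{definition}

\begin{lemma}\label{lem.many}
Let $T_i$ $(i<d)$ be strong subtrees of $T$, and let $B\subseteq\kappa$ be an unbounded set contained in all their witnessing sets. Then $|F(K)|$ has no finite bound on $\bigcup_{\gamma\in B}\prod_{i<d}T_i(\gamma)$. Consequently, if $F(K)$ is finite for every $K$, then $\HL(d,\omega,\kappa)$ fails.
\end{lemma}

\begin{proof}
Given $N<\omega$, choose $\eta_0<\dots<\eta_{N-1}<\gamma$ in $B$ with $\lambda_{\eta_k}<\eta_{k+1}$ for $k<N-1$. For $i<d$ and $s\in\prod_{k<N}\lambda_{\eta_k}$, choose $x_i[s]\in T_i(\gamma)$ whose value at each $\eta_k$ is $s(k)$. We define $s_0(k),\dots,s_{d-1}(k)$ by downward recursion on $k$.

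Suppose the values above $k$ have been fixed, and put $\nu=\nu_{\eta_k}$. Consider a tuple $a_0<a_0'<\dots<a_{d-1}<a_{d-1}'$ from $\lambda_{\eta_k}$. Each choice of the values $s_i\re k$ for $i<d$ determines a type over $\nu$, namely that of the $2d$ nodes $x_i[s_i]$ obtained by setting $s_i(k)=a_i$ and $s_i(k)=a_i'$. Color the tuple by the function which sends each such choice to this type. There are at most $\nu$ choices, so at most $2^\nu$ colors. By the Erd\H os-Rado Theorem there is a homogeneous set of order type $\omega\cdot d$. Divide it into consecutive blocks $B_0,\dots,B_{d-1}$ of type $\omega$, and put $s_i(k)=\min B_i$.

Let $K=\langle x_i[s_i]:i<d\rangle$. For each $k$, letting $s_i(k)$ run through $B_i$ gives an array which shows that $K$ is free at $\nu_{\eta_k}$. So $|F(K)|\ge N$. For the last assertion, color $K$ by $|F(K)|$.
\end{proof}

We now analyze a tuple $K=(x_0,\dots,x_{d-1})\in T(\gamma)^d$ for which $F(K)$ is infinite. Let $\nu^0<\nu^1<\cdots$ be members of $F(K)$, and fix a witnessing level $\eta^l$ and array for each $\nu^l$. Put $\beta=\sup_l\nu^l$. Then $\beta=\sup_l\eta^l\le\gamma$, and $\beta$ is a limit point of $\Gamma$ of rank $0$. Let $H$ be the Skolem hull of $\beta\cup\{x_0,\dots,x_{d-1}\}$.

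Each $t\in H$ has the form $\tau(K,\vec\xi\,)$ for a Skolem term $\tau$ and some $\vec\xi$ from $\beta$. For large $l$ we have $\vec\xi\subseteq\nu^l$, and we can evaluate $t$ at each tuple $\langle x_i^{m_i}:i<d\rangle$ of the $l$-th array. By indiscernibility, any first-order relation among finitely many members of $H$ holds also among their values, provided $l$ is large. In particular, for large $l$ the values do not depend on the representation of $t$. For each $i$, changing $m_i$ alone either always changes the value or never does. In the first case we say that $t$ \emph{depends on $i$} in that array. If $t$ is an ordinal, its value is then strictly increasing in $m_i$, since it cannot be strictly decreasing.

Fix a nonprincipal ultrafilter on $\omega$; ``almost all $l$'' refers to it. Let $\dep(t)$ be the set of $i<d$ on which $t$ depends for almost all $l$. For $J\subseteq d$, define
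\[
H_J=\{t\in H:\dep(t)\subseteq J\},\qquad \alpha(J)=\min\{\alpha\in H_J:\alpha\ge\beta\}.
\]
Each $H_J$ is closed under the Skolem functions, so $H_J\prec\mathfrak A$. It includes $\beta$ and contains $\gamma$ and all $x_i$ with $i\in J$. Hence $\beta\le\alpha(J)\le\gamma$ and $H_J\cap\alpha(J)=\beta$. Moreover, $J\subseteq J'$ implies $\alpha(J')\le\alpha(J)$.

\begin{lemma}\label{lem.basic}
Let $J\subseteq d$.
\begin{enumerate}
\item If $i\notin J$, there are no $p\in H_J$ and Skolem term $\tau$ such that $x_i(\eta)=\tau(p,\eta)$ for all $\eta<\beta$. In particular, $x_i\re\alpha\notin H_J$ whenever $\beta\le\alpha\le\gamma$.
\item $\alpha(J)$ is a limit point of $\Gamma$, and it is either $\beta$ or inaccessible.
\item If $E\in H_J$ is club in $\alpha(J)$, then $E\cap\beta$ is unbounded in $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a large $l$ for which $p$ does not depend on $i$. The equation $x_i(\eta^l)=\tau(p,\eta^l)$ holds throughout the $l$-th array. But its left side changes with $m_i$ and its right side does not.

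For (2), suppose $\alpha(J)>\beta$. The ordinal $\sup(\Gamma\cap\alpha(J))$ is in $H_J$ and is at least $\beta$, so it equals $\alpha(J)$. If $\alpha(J)$ were singular, its cofinality would lie in $H_J\cap\alpha(J)=\beta$, and a cofinal map in $H_J$ would have its range in $\beta$. This is impossible.

For (3), if $\xi<\beta$ then $\min(E\setminus\xi)\in H_J\cap\alpha(J)=\beta$.
\end{proof}

This already gives a lower bound in every model of GCH.

\begin{theorem}\label{thm.GCH}
Assume GCH. If $\kappa$ is inaccessible and $\HL(d,\omega,\kappa)$ holds, then $\kappa$ is $(d-1)$-Mahlo.
\end{theorem}

\begin{proof}
Otherwise we can choose $\Gamma$ to consist of ordinals of rank at most $d-2$. By Lemma \ref{lem.many}, some $F(K)$ is infinite.

Suppose $J\subseteq J'$ and $\alpha(J')<\alpha(J)$. Take a club $E\in H_J$ in $\alpha(J)$ consisting of ordinals of smaller rank. Then $\sup(E\cap\alpha(J'))$ is in $H_{J'}$ and is at least $\beta$. So $\alpha(J')\in E$, and $\rk(\alpha(J'))<\rk(\alpha(J))$.

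Next, let $i\ne j$ be in $J$. We claim that $\alpha(J\setminus\{i\})$ or $\alpha(J\setminus\{j\})$ exceeds $\alpha=\alpha(J)$. If not, both equal $\alpha$. Take the least well-ordering of $T(\alpha)$ of type at most $\alpha^+$, and suppose that $x_i\re\alpha$ is not above $x_j\re\alpha$. Then $H_{J\setminus\{i\}}$ contains a map from $\alpha$ onto the initial segment ending with $x_j\re\alpha$. The least preimage of $x_i\re\alpha$ lies in $H_J\cap\alpha=\beta$. So $x_i\re\alpha\in H_{J\setminus\{i\}}$, contrary to Lemma \ref{lem.basic}(1).

Starting from $J=d$ and deleting one index at a time, we obtain $d$ members of $\Gamma$ with distinct ranks. This is a contradiction.
\end{proof}

From now on, assume also that $\square_\alpha$ holds for all infinite cardinals $\alpha<\kappa$, and that there are clubs $E_b'\subseteq E_b$ as in Lemma \ref{lem.clubs}. Let $\mathfrak A$ have a constant for the assignment $b\mapsto(E_b',E_b)$. We shall show that $J\mapsto\rk(\alpha(J))$ takes each finite value at most twice. Coherence enters through the following observation.

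\begin{lemma}\label{lem.limit}
Let $a\in H$ be an ordinal and $X\in H$ a set of ordinals. Let $i\ne j$, and suppose that $i\notin\dep(X)$, $j\notin\dep(a)$ and $i\in\dep(X\cap a)$. For almost all $l$, the following holds in the $l$-th array. Let $a_m$ be the value of $a$ when $x_i$ is replaced by $x_i^m$, and let $X_k$ be the value of $X$ when $x_j$ is replaced by $x_j^k$. Then the $a_m$ are increasing, and $\sup_ma_m$ is a limit point of every $X_k$.
\end{lemma}

\begin{proof}
When both replacements are made, $X\cap a$ has the value $X_k\cap a_m$, and this changes with $m$. So the $a_m$ are distinct, hence increasing, and $X_k$ meets every interval $[a_m,a_{m+1})$.
\end{proof}

\begin{lemma}\label{lem.two}
Each ordinal equals $\alpha(J)$ for at most two sets $J\subseteq d$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ is a value of the map $J\mapsto\alpha(J)$, and let $J=\dep(\alpha)$. Every $J'$ with $\alpha(J')=\alpha$ includes $J$, and every set between $J$ and $J'$ also has value $\alpha$. So it suffices to rule out distinct $i,j\notin J$ with $\alpha(J\cup\{i\})=\alpha(J\cup\{j\})=\alpha$.

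In $H_J$, fix an injection of $T(\alpha)$ into $\alpha^+$ and a $\square_\alpha$-sequence $\langle C_b\rangle$. By symmetry, assume that the image $a$ of $x_i\re\alpha$ is at most the image of $x_j\re\alpha$. We have $a\in H_{J\cup\{i\}}$, and $a\notin H_{J\cup\{j\}}$ by Lemma \ref{lem.basic}(1). Let $b$ be the least ordinal of $H_{J\cup\{j\}}$ above $a$. Then $b<\alpha^+$ is a limit ordinal. Put
\[
o=\ot(C_b\cap a)<\alpha.
\]
The $o$-th element of $C_b$ lies in $[a,b)$, so it is not in $H_{J\cup\{j\}}$. Hence $o\notin H_{J\cup\{j\}}$, and in particular $o\ge\beta$. Since $\dep(o)\subseteq J\cup\{i,j\}$, we also have $i\in\dep(o)\subseteq\dep(C_b\cap a)$.

Apply Lemma \ref{lem.limit} to $a$ and $X=C_b$, and let $\delta=\sup_ma_m$. The square sequence depends on neither $i$ nor $j$, so every $X_k$ is a member of it. By coherence, $X_k\cap a_m=C_\delta\cap a_m$ for all $k$. Thus $j\notin\dep(o)$. So $o\in H_{J\cup\{i\}}\cap[\beta,\alpha)$, contradicting $\alpha(J\cup\{i\})=\alpha$.
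\end{proof}

\begin{lemma}\label{lem.rank}
Let $J,J'\subseteq d$ be arbitrary. If $\alpha(J)<\alpha(J')$ and $\alpha(J')$ has finite rank, then $\rk(\alpha(J))<\rk(\alpha(J'))$.
\end{lemma}

\begin{proof}
Put $a=\alpha(J)$ and $b=\alpha(J')$. Since $b>\beta$, it is inaccessible. Suppose $\rk(a)\ge\rk(b)$, so that $a\notin E_b$. Let
\[
g=\sup(E_b'\cap a),\qquad f=\sup(E_b\cap a).
\]
By Lemma \ref{lem.basic}(3), $\beta\le g\le f<a<b$. So $g\notin H_{J'}$ and $f\notin H_J$. Choose $i\in\dep(g)\setminus J'$ and $j\in\dep(f)\setminus J$. Since $\dep(g)\subseteq J\cup J'$, we have $i\in J$, and hence $i\ne j$.

Apply Lemma \ref{lem.limit} to $a$ and $X=E_b'$. Then $X_k=E'_{b_k}$, where the values $b_k$ of $b$ are inaccessible, have the same rank, and lie above all the $a_m$. The ordinal $\delta=\sup_ma_m$ is below every $b_k$, so it belongs to every $E'_{b_k}$. By Lemma \ref{lem.clubs}(2), $E_{b_k}\cap a_m$ does not depend on $k$. Thus $j\notin\dep(f)$, a contradiction.
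\end{proof}

\begin{corollary}\label{cor.count}
For each $r<\omega$, at most $2(r+1)$ sets $J\subseteq d$ satisfy $\rk(\alpha(J))\le r$. The family of the remaining sets is closed under subsets.
\end{corollary}

\begin{proof}
By Lemma \ref{lem.rank}, at most $r+1$ of the ordinals $\alpha(J)$ have rank at most $r$, and Lemma \ref{lem.two} gives the bound. If $J\subseteq J'$ and $\rk(\alpha(J))\le r$, then $\alpha(J')\le\alpha(J)$, so $\rk(\alpha(J'))\le r$ by Lemma \ref{lem.rank}.
\end{proof}

\begin{theorem}\label{thm.lower}
Assume GCH, $\square_\alpha$ for all infinite cardinals $\alpha<\kappa$, and the conclusion of Lemma \ref{lem.clubs}. If $\HL(d,\omega,\kappa)$ holds, then $\kappa$ is $(2^{d-1}-1)$-Mahlo.
\end{theorem}

\begin{proof}
Otherwise, choose $\Gamma$ to consist of ordinals of rank at most $2^{d-1}-2$. By Lemma \ref{lem.many}, some $F(K)$ is infinite. All $2^d$ sets $J\subseteq d$ have $\alpha(J)\in\Gamma$, but Corollary \ref{cor.count} allows only $2^d-2$ such sets.
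\end{proof}

\section{The Halpern-L\"auchli hierarchy at a measurable cardinal}\label{sec.5}

We first record that the two bounds meet.

\begin{theorem}\label{thm.exact}
Force over $L$ with the Easton support iteration of $\Add(\beta,\beta^+)$ at all inaccessible $\beta$. The extension satisfies GCH, and has the same cofinalities and the same $n$-Mahlo cardinals as $L$ for each $n$. In it, the following are equivalent for every inaccessible $\kappa$ and every $d\ge1$:
\begin{enumerate}
\item $\HL(d,\sigma,\kappa)$ holds for all $\sigma<\kappa$;
\item $\HL(d,\omega,\kappa)$ holds;
\item $\kappa$ is $(2^{d-1}-1)$-Mahlo.
\end{enumerate}
\end{theorem}

\begin{proof}
The preservation properties were noted in Section \ref{sec.2}. By Lemma \ref{lem.star}, $(*)_\beta$ holds after stage $\beta$, and later stages add no objects relevant to it. So every inaccessible is prepared, and (3) implies (1) by Theorem \ref{thm.upper}. Clearly (1) implies (2). That (2) implies (3) is trivial for $d=1$ and is Theorem \ref{thm.lower} for $d\ge2$.
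\end{proof}

Together with Theorem \ref{thm.GCH}, this yields an equiconsistency.

\begin{corollary}
GCH together with an inaccessible $\kappa$ satisfying $\HL(d,\sigma,\kappa)$ for all finite $d$ and all $\sigma<\kappa$ is equiconsistent with a cardinal which is $n$-Mahlo for every $n<\omega$.
\end{corollary}

A measurable cardinal has infinite rank, so its own rank cannot limit the number of trees. Instead we force only at cardinals of bounded rank, and use condensation at the others.

\begin{theorem}\label{thm.main}
Let $\kappa$ be measurable, let $U$ be a normal measure on $\kappa$, and let $d\ge1$. There is a cofinality preserving generic extension of $L[U]$ in which:
\begin{enumerate}
\item GCH holds and $\kappa$ is measurable;
\item $\HL(d,\sigma,\kappa)$ holds for all $\sigma<\kappa$;
\item $\HL(d+1,\omega,\kappa)$ fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W=L[U]$ and $r=2^{d-1}-1$. Let $\bP$ be the Easton support iteration of length $\kappa$ which uses $\Add(\beta,\beta^+)$ exactly at the inaccessible $\beta$ with $\rk(\beta)\le r$. For $d=1$ this is the trivial forcing. Let $G$ be $\bP$-generic over $W$. Cofinalities, GCH and ranks are preserved.

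(1) Let $j:W\to M$ be the ultrapower by $U$. In $M$, $\kappa$ has rank greater than $r$, so $j(\bP)$ factors as $\bP*\dot{\mathbb R}$ with $\mathbb R$ closed under $\kappa$-sequences in $M[G]$. In $W[G]$, the model $M[G]$ is closed under $\kappa$-sequences and contains at most $\kappa^+$ maximal antichains of $\mathbb R$. So an $M[G]$-generic filter on $\mathbb R$ can be built in $W[G]$. Since $j``G=G$, the embedding lifts, and $\kappa$ remains measurable.

(2) For any club $E\subseteq\kappa$, the least $r$-Mahlo limit point $\lambda$ of $E$ has rank exactly $r+1$. So such cardinals form a stationary set. Each of them has a club subset consisting of ordinals of rank at most $r$, and $(*)_\beta$ holds at all inaccessibles in that club by Lemma \ref{lem.star}. So each of them is prepared, and Theorem \ref{thm.upper} applies.

(3) Work in $W[G]$, and apply Section \ref{sec.4} to $d+1$ trees. Fix a bijection $\pi:\kappa\to V_\kappa^W$ in $W$, and choose $\Gamma$ so that $\pi``\alpha=V_\alpha^W$ for all $\alpha\in\Gamma$. Let $\mathfrak A$ also have constants for $U$, $\bP$, $G$ and $\pi$, and a predicate for $W_\theta$. By Lemma \ref{lem.many}, it is enough to refute the assumption that $F(K)$ is infinite for some $K=(x_0,\dots,x_d)$.

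Given such a $K$, call $i\le d$ \emph{good} if, for $\alpha=\alpha(\{i\})$, there is a function $h:\alpha\to V_\alpha^W$ in $W$ such that each $h(\eta)$ is a $\bP$-name whose interpretation by $G$ is $x_i(\eta)$. We claim that there are two good indices.

If $d=1$, then $W[G]=W$ and both indices are good. Suppose $d\ge2$. By Corollary \ref{cor.count}, at most $2(r+1)=2^d$ of the $2^{d+1}$ subsets $J$ of $d+1$ have $\rk(\alpha(J))\le r$. The other sets number at least $2^d\ge4$ and are closed under subsets, so they include two singletons. Let $\{i\}$ be one of these and put $\alpha=\alpha(\{i\})$. Since $\rk(\alpha)>r\ge1$, the cardinal $\alpha$ is Mahlo and the iteration is trivial at stage $\alpha$. Hence $x_i\re\alpha\in{}^\alpha\alpha$ has a $\bP_\alpha$-name. As $\bP_\alpha\subseteq V_\alpha^W$ has the $\alpha$-c.c., we obtain from it a sequence $h\in W$ of nice names in $V_\alpha^W$ for the values $x_i(\eta)$. So $i$ is good, and the claim is proved.

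Let $i\ne i'$ be good. The models $M_0=H_{\{i\}}\cap W_\theta$ and $M_1=H_{\{i'\}}\cap W_\theta$ are elementary in $W_\theta$, include $\beta$, and contain the common length $\gamma\in[\beta,\kappa)$ of the nodes of $K$. By Fact \ref{fact.cond} and symmetry, we may assume that for every $A\in M_0\cap\mathcal P(\kappa)$ there is $A'\in M_1\cap\mathcal P(\kappa)$ with $A'\cap\beta=A\cap\beta$.

Put $\alpha=\alpha(\{i\})$. By elementarity, there is a witness $h\in M_0$ to the goodness of $i$. Let $A=\{\pi^{-1}(\eta,h(\eta)):\eta<\alpha\}$, and take $A'\in M_1$ as above. For $\eta<\beta$, the ordinal $\pi^{-1}(\eta,h(\eta))$ lies in $H_{\{i\}}\cap\alpha=\beta$. It is therefore the least $\iota\in A'$ for which $\pi(\iota)$ is a pair with first coordinate $\eta$. Interpreting the second coordinate of this pair by $G$ gives $x_i(\eta)$. Thus a single Skolem term computes $x_i(\eta)$ from $A'$ and $\eta$ for all $\eta<\beta$. Since $A'\in H_{\{i'\}}$, this contradicts Lemma \ref{lem.basic}(1).
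\end{proof}

One more tree reduces the number of colors in the counterexample to two. A step of the same kind, for products of Polish spaces, appears in \cite{LZ}.

\begin{corollary}\label{cor.twocolors}
In the model of Theorem \ref{thm.main}, $\HL(d+2,2,\kappa)$ fails.
\end{corollary}

\begin{proof}
For a level tuple $(x,\vec z)$ of $d+1$ nodes of $T$, let $N(x,\vec z)=|F(x,\vec z)|$, which we have shown to be finite. Color $(x,x',\vec z)$ according to whether $N(x,\vec z)\le N(x',\vec z)$. Suppose that $S,S',S_1,\dots,S_d$ are homogeneous strong subtrees, witnessed by $A$. Interchanging $S$ and $S'$ if necessary, the inequality holds for all tuples from these subtrees on levels in $A$.

Fix a cofinal branch $x'$ of $S'$. Deleting the levels outside $A$ turns $S_1,\dots,S_d$ into regular trees, up to isomorphism. By $\HL(d,\omega,\kappa)$, they can be thinned to strong subtrees $S_i'$ of $T$, witnessed by some $B\subseteq A$, such that $N(x'\re\xi,\vec z)$ has a constant value for $\xi\in B$ and $\vec z\in\prod_iS_i'(\xi)$. Then $N$ is bounded on the tuples from $S,S_1',\dots,S_d'$ with level in $B$. This contradicts Lemma \ref{lem.many}.
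\end{proof}

\section{Closing Comments and Open Problems}\label{sec.6}

In the model of Theorem \ref{thm.main}, the Halpern-\Lauchli\ Theorem holds for $d$ trees with any number of colors below $\kappa$. It fails for $d+1$ trees with $\omega$ colors, and for $d+2$ trees with two colors. Our methods do not decide the one case in between, that of $d+1$ trees and finitely many colors.

\begin{question}
Does $\HL(d+1,2,\kappa)$ hold in the model of Theorem \ref{thm.main}? More generally, does $\HL(d,2,\kappa)$ imply $\HL(d,\omega,\kappa)$?
\end{question}

The bound $2^{d-1}-1$ is exact in the presence of the coherent sequences used in Lemmas \ref{lem.two} and \ref{lem.rank}. From GCH alone we have obtained only the bound $d-1$. The two bounds agree for $d\le2$, and we do not know whether the gap can be closed for larger $d$.

\begin{question}
Is it consistent with GCH that $\HL(3,\omega,\kappa)$ holds at an inaccessible $\kappa$ which is not $3$-Mahlo?
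\end{question}

\end{document}
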